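\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{slashed}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\D}{\slashed{D}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ds}{\dd\sigma}
\newcommand{\dv}{\dd\mathrm{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Scal}{Scal}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Ground state Dirac bubbles via a Poincar\'e inequality]{Ground state Dirac bubbles via a Poincar\'e inequality}
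\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borrelli, Malchiodi and Wu that ground states of the critical Dirac equation on $\sph^n$, $n\geq2$, are conformal images of Killing spinors. Applying the classical Hijazi--B\"ar bound to two test spinors, with opposite signs, we obtain a Poincar\'e inequality weighted by the length of the ground state. Once the center of mass is normalized, this inequality forces the length to be constant. The argument treats all dimensions at once and works directly in $H^{1/2}$. It uses no regularity theory for the nonlinear equation, no information on the nodal set and no classification result for the Yamabe equation.
\end{abstract}

\maketitle

{\footnotesize
\emph{Keywords}: critical Dirac equation, ground states, Killing spinors, Poincar\'e inequality, center of mass

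\medskip

\emph{2020 MSC}: 53C27, 58J50, 35A23.
}

\section{Introduction}

\subsection{Main results.}
Let $(\sph^n,g_0)$, $n\geq2$, be the round unit sphere in $\R^{n+1}$, with volume $\omega_n$ and Dirac operator $\D$. This note concerns the equation
\begin{equation}\label{eq:nld}
\D\psi=|\psi|^{2^\sharp-2}\psi\qquad\text{on }\sph^n,\qquad 2^\sharp:=\frac{2n}{n-1}.
\end{equation}
Its weak solutions are the critical points in $H^{1/2}(\sph^n,\Sigma\sph^n)$ of
\[
\cL(\psi)=\frac12\int_{\sph^n}\langle\D\psi,\psi\rangle\dv_{g_0}-\frac1{2^\sharp}\int_{\sph^n}|\psi|^{2^\sharp}\dv_{g_0}.
\]
Every non-zero solution satisfies $\cL(\psi)\geq\frac1{2n}\left(\frac n2\right)^n\omega_n$, see \cite{Isobe11}.

\begin{defi}
A \emph{ground state} is a weak solution $\psi\in H^{1/2}(\sph^n,\Sigma\sph^n)$ of \eqref{eq:nld} with $\cL(\psi)=\frac1{2n}\left(\frac n2\right)^n\omega_n$.
\end{defi}

Our purpose is to give a simpler proof of the following classification, due to Borrelli, Malchiodi and Wu \cite{BMW}. The notation is recalled in Section~\ref{sec:prelim}.

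\begin{thm}\label{thm:main}
Let $n\geq2$. For every ground state $\psi$ one can find an orientation preserving conformal diffeomorphism $f$ of $\sph^n$ and a $(-\frac12)$-Killing spinor $\Psi$ on $(\sph^n,g_0)$ for which
\[
\psi=(\det\dd f)^{\frac{n-1}{2n}}\,\beta_{f^*g_0,g_0}(f^*\Psi).
\]
\end{thm}

\begin{remark}[Earlier proofs]
Under additional regularity assumptions, Ammann \cite{Ammann09} classified the maximizers of a related quotient. The proof in \cite{BMW} applies the Lichnerowicz formula in the metric $|\psi|^{4/(n-1)}g_0$, which degenerates where $\psi$ vanishes. For $n\geq3$ it requires $C^{1,\alpha}$ regularity, a bound on the Hausdorff dimension of the nodal set, a capacity argument and Obata's theorem. The case $n=2$ is handled separately.

Two ways around the nodal set have been found since, both for more general equations. Frank and Loss \cite{FrankLoss} work in dimension $n\geq3$ and replace $|\psi|$ by $(|\psi|^2+\varepsilon^2)^{1/2}$. They then use the classification of Sobolev optimizers and of twistor spinors; their appendix covers scalar potentials, as in \eqref{eq:nld}. Wang and Zhang \cite{WZzero}, building on ideas of Hijazi and Julio-Batalla, simplify this approach for the zero mode equation. They change the metric by the first eigenfunction of a weighted conformal Laplacian. Both methods need an improvement of the integrability of the solution, and both obtain rigidity from the equality case of a Lichnerowicz identity with a non-smooth weight.
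\end{remark}

We take a different route, in which the ground state is never inserted into a Lichnerowicz identity until it is known to solve a linear equation. Write $\sigma=\omega_n^{-1}\mathrm{vol}_{g_0}$ for the uniform probability measure. Testing \eqref{eq:nld} with $\psi$ gives $\cL(\psi)=\frac1{2n}\int|\psi|^{2^\sharp}\dv_{g_0}$. Hence for a ground state
\begin{equation}\label{eq:rho}
\rho:=\frac2n\,|\psi|^{\frac2{n-1}}\qquad\text{satisfies}\qquad\int_{\sph^n}\rho^n\ds=1 .
\end{equation}
Theorem~\ref{thm:main} follows quickly from the next estimate, in which $\rho^{n-2}\equiv1$ if $n=2$.

\begin{thm}\label{thm:poincare}
Let $\psi$ be a ground state and define $\rho$ by \eqref{eq:rho}. Then
\begin{equation}\label{eq:poincare}
n\int_{\sph^n}u^2\rho^n\ds\leq\int_{\sph^n}|\nabla u|^2\rho^{n-2}\ds
\end{equation}
for every $u\in C^\infty(\sph^n,\R)$ with $\int_{\sph^n}u\rho^n\ds=0$.
\end{thm}

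For smooth positive $\rho$, this says that the first non-zero Laplace eigenvalue of $\rho^2g_0$ is at least $n$. By the argument of Hersch \cite{Hersch} and El Soufi--Ilias \cite{ESI}, a conformal metric of volume $\omega_n$ with this property is round. That argument needs only $\rho\in L^n$.

The only sharp estimate behind Theorem~\ref{thm:poincare} is the eigenvalue bound of Hijazi \cite{Hijazi} and B\"ar \cite{Baer} for \emph{smooth} conformal metrics, \emph{without its equality case}. This is the classical result from which the lower bound on $\cL$ comes. We reproduce its short proof in Section~\ref{sec:eigen}.

\subsection{Some motivations.}
Solutions of \eqref{eq:nld} are the bubbles responsible for the loss of compactness in critical Dirac equations on spin manifolds \cite{Isobe11}. The description of those with least energy enters recent work on stability \cite{WZstab} and on energy gaps \cite{Xu}.

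The method is motivated by the scalar case. Frank and Lieb \cite{FrankLieb} classified Sobolev and Hardy--Littlewood--Sobolev optimizers by combining a second variation with Hersch's normalization; see also \cite{Case}. We borrow this strategy. The obstacle for spinors is that the relevant quadratic form, that of $\D^{-1}$, is both non-local and indefinite. We use the indefiniteness to remove the non-locality: the Hijazi--B\"ar bound controls the form from both sides, and the difference of its values on two suitable spinors is an explicit local integral. We have not found this device, or Theorem~\ref{thm:poincare}, in the literature.

\subsection{Outline of the paper.}
Section~\ref{sec:prelim} contains classical material only. In Section~\ref{sec:class} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:poincare}, which is then proved in Section~\ref{sec:poincare}.

\section{Preliminaries}\label{sec:prelim}

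We refer to \cite{Ginoux} for basic spin geometry. Integrals are over $\sph^n$ unless a domain is indicated, and $\|\cdot\|_r$ is the norm of $L^r(\sigma)$. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product of spinors.

\subsection{The Dirac operator and Killing spinors}
Clifford multiplication $\gamma(X)$ is skew-adjoint and satisfies $\gamma(X)^2=-|X|^2$. For $a\in\R$ and $u\in C^\infty(\sph^n,\R)$ one therefore has
\begin{equation}\label{eq:clifford}
|a\phi+\gamma(X)\phi|^2=(a^2+|X|^2)|\phi|^2,\qquad \D(u\phi)=u\D\phi+\gamma(\nabla u)\phi .
\end{equation}
For a smooth metric $g$ and a smooth spinor $\eta$, the Lichnerowicz formula reads
\begin{equation}\label{eq:lich}
\int|\D_g\eta|^2\dv_g=\int\Big(|\nabla^g\eta|^2+\frac14\Scal_g|\eta|^2\Big)\dv_g .
\end{equation}
A non-zero spinor $\Psi$ is \emph{$(-\frac12)$-Killing} if $\nabla_X\Psi=-\frac12\gamma(X)\Psi$ for all $X$. On the round sphere, every non-zero solution of $\D\Psi=\frac n2\Psi$ has this property \cite{Friedrich}. Indeed, $\Psi$ is smooth, and for a local orthonormal frame $(e_j)$ formula \eqref{eq:lich} gives
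\begin{equation}\label{eq:killing}
\int\sum_{j=1}^n\Big|\nabla_{e_j}\Psi+\frac12\gamma(e_j)\Psi\Big|^2\ds
=\Big(\frac{n^2}4-\frac{n(n-1)}4-\frac n2+\frac n4\Big)\int|\Psi|^2\ds=0 .
\end{equation}

\subsection{Sobolev spaces of spinors}
By \eqref{eq:lich}, $\D$ has trivial kernel, so it is an isomorphism from $H^{1/2}$ to $H^{-1/2}$. Let $p=\frac{2n}{n+1}$ be the conjugate exponent of $2^\sharp$. The Sobolev embedding $H^{1/2}\hookrightarrow L^{2^\sharp}$ and its dual $L^p\hookrightarrow H^{-1/2}$ show that
\[
\cB(h,k):=\frac n2\int\langle\D^{-1}h,k\rangle\ds
\]
is a continuous symmetric real bilinear form on the space of $L^p$ spinors.

\subsection{Conformal symmetry}
For $g=e^{2w}g_0$ there is a canonical fiberwise isometry $\beta_{g_0,g}$ between the spinor bundles of $g_0$ and $g$, with inverse $\beta_{g,g_0}$. It satisfies
\begin{equation}\label{eq:covariance}
\D_g\,\beta_{g_0,g}\big(e^{-\frac{n-1}2w}\eta\big)=e^{-\frac{n+1}2w}\beta_{g_0,g}(\D\eta).
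\end{equation}
Let $f$ be an orientation preserving conformal diffeomorphism of $\sph^n$, so that $f^*g_0=J^2g_0$ with $J^n=\det\dd f$. A spin lift of the isometry $f\colon(\sph^n,f^*g_0)\to(\sph^n,g_0)$ defines the pull-back $f^*$ of spinors, and we set
\[
T_f\psi:=J^{\frac{n-1}2}\beta_{f^*g_0,g_0}(f^*\psi).
\]
This is an isomorphism of $H^{1/2}$. By \eqref{eq:covariance} and the definition,
\begin{equation}\label{eq:Tf}
\D(T_f\psi)=J\,T_f(\D\psi),\qquad |T_f\psi|^{2^\sharp}=(\det\dd f)\,|\psi|^{2^\sharp}\circ f .
\end{equation}
Consequently $T_f\psi$ is a ground state if and only if $\psi$ is one.

\begin{lemma}[Hersch \cite{Hersch}]\label{lem:hersch}
Let $\mu$ be a probability measure on $\sph^n$ without atoms. Then $\int f\dd\mu=0\in\R^{n+1}$ for some orientation preserving conformal diffeomorphism $f$ of $\sph^n$.
\end{lemma}

\begin{proof}
For $a\in\R^{n+1}$ with $|a|<1$, the M\"obius map
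\[
f_a(x)=a+(1-|a|^2)\frac{x+a}{|x+a|^2}
\]
sends $\sph^n$ onto itself. It preserves the orientation of $\sph^n$, because $f_0$ is the identity there. For $|a|=1$ the same formula gives $f_a(x)=a$ whenever $x\neq-a$. By dominated convergence, $a\mapsto\int f_a\dd\mu$ is continuous on the closed unit ball and equals the identity on its boundary. By Brouwer's theorem it vanishes at an interior point.
\end{proof}

\subsection{Estimates on conformal eigenvalues}\label{sec:eigen}

\begin{proposition}[Hijazi \cite{Hijazi}, B\"ar \cite{Baer}]\label{prop:HB}
Let $W$ be a smooth positive function on $\sph^n$. If $\D\eta=\lambda W\eta$ for some $\lambda\in\R$ and some smooth spinor $\eta\not\equiv0$, then $|\lambda|\,\|W\|_n\geq\frac n2$.
\end{proposition}

\begin{proof}
We may assume $\|W\|_n=1$. We first find a smooth metric $g=e^{2w}g_0$ with
\[
\Scal_g=\kappa\,W^2e^{-2w}\qquad\text{for a constant }\kappa\geq n(n-1).
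\]
If $n=2$, solve $1-\Delta w=W^2$; then $\kappa=2$. If $n\geq3$, let $v=e^{(n-2)w/2}$ be a positive first eigenfunction of $Lv=\kappa W^2v$, where $L=-4\frac{n-1}{n-2}\Delta+n(n-1)$. The sharp Sobolev inequality \cite{Aubin,Talenti}, in its form on the sphere, and H\"older's inequality give
\[
\int vLv\ds\geq n(n-1)\|v\|_{\frac{2n}{n-2}}^2\geq n(n-1)\int W^2v^2\ds ,
\]
so $\kappa\geq n(n-1)$.

By \eqref{eq:covariance}, the spinor $\xi=\beta_{g_0,g}(e^{-\frac{n-1}2w}\eta)$ solves $\D_g\xi=\lambda We^{-w}\xi$. Inserting $|\nabla^g\xi|^2\geq\frac1n|\D_g\xi|^2$ into \eqref{eq:lich} yields
\[
\Big(\frac{n-1}n\lambda^2-\frac\kappa4\Big)\int W^2e^{-2w}|\xi|^2\dv_g\geq0,
\]
and hence $\lambda^2\geq n^2/4$.
\end{proof}

We use this bound in its variational form, which goes back to Lott \cite{Lott} and Ammann \cite{Ammann03}. Note the absolute value on the left.

\begin{corollary}\label{cor:HB}
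Let $h$ be an $L^p$ spinor and let $0\leq W\in L^n$. If $h=0$ a.e.\ on $\{W=0\}$, then
\begin{equation}\label{eq:HB}
|\cB(h,h)|\leq\|W\|_n\int_{\{W>0\}}\frac{|h|^2}W\ds .
\end{equation}
\end{corollary}

\begin{proof}
Suppose first that $h$ and $W$ are smooth and $W>0$. The operator $W^{1/2}\D^{-1}W^{1/2}$ is compact and self-adjoint on $L^2$. Its eigenvalues are the numbers $1/\lambda$, with $\lambda$ as in Proposition~\ref{prop:HB}, so its norm is at most $\frac2n\|W\|_n$. Evaluating its quadratic form at $W^{-1/2}h$ gives \eqref{eq:HB}.

Choosing $W=(|h|^2+\varepsilon)^{1/(n+1)}$ and letting $\varepsilon\to0$, we get $|\cB(h,h)|\leq\|h\|_p^2$ for smooth $h$. By continuity this holds for all $h\in L^p$. In the general case, H\"older's inequality bounds $\|h\|_p^2$ by the right-hand side of \eqref{eq:HB}.
\end{proof}

\section{Classification in all dimensions}\label{sec:class}

In this section we take Theorem~\ref{thm:poincare} for granted.

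\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $f$ by Lemma~\ref{lem:hersch}, applied to the probability measure proportional to $|\psi|^{2^\sharp}\ds$. Write $\psi=T_f\Psi$. Then $\Psi$ is a ground state, and we must show that it is $(-\frac12)$-Killing. Let $\rho=\frac2n|\Psi|^{2/(n-1)}$. By \eqref{eq:Tf} and a change of variables, the coordinate functions of $\R^{n+1}$ satisfy
\begin{equation}\label{eq:center}
\int x_i\,\rho^n\ds=0,\qquad i=1,\dots,n+1 .
\end{equation}
By Theorem~\ref{thm:poincare}, applied to $\Psi$ and $u-\int u\rho^n\ds$, the symmetric form
\[
Q(u,v):=\int\big(g_0(\nabla u,\nabla v)\,\rho^{n-2}-n\,uv\,\rho^n\big)\ds+n\int u\rho^n\ds\int v\rho^n\ds
\]
is positive semidefinite on $C^\infty(\sph^n,\R)$. On the sphere we have $\sum_ix_i^2=1$, $\sum_ix_i\nabla x_i=0$ and $\sum_i|\nabla x_i|^2=n$. Together with \eqref{eq:center}, these identities give
\begin{equation}\label{eq:trace}
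\sum_{i=1}^{n+1}Q(x_i,x_iv)=n\int\big(\rho^{n-2}-\rho^n\big)\,v\ds\qquad\text{for all }v\in C^\infty(\sph^n,\R).
\end{equation}
For $v=1$ the right-hand side is non-positive, since $\int\rho^n\ds=1$ implies $\int\rho^{n-2}\ds\leq1$. Hence $Q(x_i,x_i)=0$ for every $i$. By the Cauchy--Schwarz inequality, the left-hand side of \eqref{eq:trace} then vanishes for every $v$, so $\rho^{n-2}=\rho^n$ a.e. Thus $\rho\in\{0,1\}$ a.e., and $\int\rho^n\ds=1$ forces $\rho=1$ a.e.

Equation \eqref{eq:nld} for $\Psi$ now reads $\D\Psi=\frac n2\Psi$, and \eqref{eq:killing} shows that $\Psi$ is $(-\frac12)$-Killing.
\end{proof}

\section{On the weighted Poincar\'e inequality}\label{sec:poincare}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Set $\phi=(2/n)^{\frac{n-1}2}\psi$, so that
\[
\D\phi=\frac n2\rho\phi,\qquad|\phi|^2=\rho^{n-1},\qquad\int\rho^n\ds=1 .
\]
Fix a smooth real function $u$ with $\int u\rho^n\ds=0$, and put
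\[
A=\int u^2\rho^n\ds,\qquad E=\int|\nabla u|^2\rho^{n-2}\ds .
\]
For small $t\in\R$ consider the spinors
\[
h=\big(1+(n+1)tu\big)\rho\phi+t\gamma(\nabla u)\phi,\qquad k=-tu\rho\phi+t\gamma(\nabla u)\phi .
\]
They belong to $L^p$, since $|\rho\phi|^p=\rho^n$ and $\phi\in L^2$, and they vanish wherever $\rho$ does. By the Leibniz rule in \eqref{eq:clifford}, which also holds for distributions,
\[
h+k=\frac2n\D\big((1+ntu)\phi\big),\qquad h-k=\big(1+(n+2)tu\big)\rho\phi .
\]
Thus $\D^{-1}(h+k)$ is known explicitly, and
\begin{equation}\label{eq:identity}
\begin{split}
\cB(h,h)-\cB(k,k)=\cB(h+k,h-k)&=\int(1+ntu)\big(1+(n+2)tu\big)\rho^n\ds\\
&=1+n(n+2)\,t^2A .
\end{split}
\end{equation}
We estimate the two terms on the left by \eqref{eq:HB}, computing $|h|^2$ and $|k|^2$ from \eqref{eq:clifford}. For $k$ we take $W=\rho$ and obtain
\begin{equation}\label{eq:k}
-\cB(k,k)\leq t^2(A+E).
\end{equation}
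For $h$ we take $W=(1+2tu)\rho$. On $\{\rho>0\}$,
\[
\frac{|h|^2}W=(1+2ntu)\rho^n+t^2\,\frac{(n-1)^2u^2\rho^n+|\nabla u|^2\rho^{n-2}}{1+2tu}.
\]
Since $u$ is bounded and $\int u\rho^n\ds=0$, we have, as $t\to0$,
\begin{align*}
\int_{\{\rho>0\}}\frac{|h|^2}W\ds&\leq1+t^2\big((n-1)^2A+E\big)+O(|t|^3),\\
\|W\|_n=\Big(\int(1+2tu)^n\rho^n\ds\Big)^{1/n}&=1+2(n-1)\,t^2A+O(|t|^3).
\end{align*}
Therefore
\begin{equation}\label{eq:h}
\cB(h,h)\leq1+t^2\big((n^2-1)A+E\big)+O(|t|^3).
\end{equation}
Insert \eqref{eq:k} and \eqref{eq:h} into \eqref{eq:identity}, subtract $1$, divide by $t^2$ and let $t\to0$. This gives
\[
n(n+2)A\leq n^2A+2E,
\]
that is, $nA\leq E$.
\end{proof}

\begin{remark}
The coefficients in $h$ and $k$ come from the model case in which $\phi$ is a Killing spinor and $u=x_i$. There $\partial_th$ is the variation of $\D\phi$ along a conformal flow, familiar from the linearized theory \cite{Isobe13,WZstab}, while $\D k=-\frac n2k$. So \eqref{eq:h} is sharp to second order and \eqref{eq:k} is an equality. This explanation plays no role in the proof.
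\end{remark}

\begin{thebibliography}{99}

\bibitem{Ammann03} B. Ammann, \emph{A spin-conformal lower bound of the first positive Dirac eigenvalue}, Differential Geom. Appl. 18 (2003), 21--32.

\bibitem{Ammann09} B. Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem{Aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{Baer} C. B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. 293 (1992), 39--46.

\bibitem{BMW} W. Borrelli, A. Malchiodi and R. Wu, \emph{Ground state Dirac bubbles and Killing spinors}, Comm. Math. Phys. 383 (2021), 1151--1180; arXiv:2003.03949.

\bibitem{Case} J. S. Case, \emph{The Frank--Lieb approach to sharp Sobolev inequalities}, arXiv:1910.14468.

\bibitem{ESI} A. El Soufi and S. Ilias, \emph{Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme}, Math. Ann. 275 (1986), 257--267.

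\bibitem{FrankLieb} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, in: Spectral Theory, Function Spaces and Inequalities, Oper. Theory Adv. Appl. 219, Birkh\"auser, 2012, 55--67; arXiv:1010.5821.

\bibitem{FrankLoss} R. L. Frank and M. Loss, \emph{A sharp criterion for zero modes of the Dirac equation}, J. Eur. Math. Soc. 28 (2026), 305--331; arXiv:2201.03610.

\bibitem{Friedrich} T. Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten, Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. 97 (1980), 117--146.

\bibitem{Ginoux} N. Ginoux, \emph{The Dirac Spectrum}, Lecture Notes in Math. 1976, Springer, 2009.

\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

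\bibitem{Hijazi} O. Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. 104 (1986), 151--162.

\bibitem{Isobe11} T. Isobe, \emph{Nonlinear Dirac equations with critical nonlinearities on compact spin manifolds}, J. Funct. Anal. 260 (2011), 253--307.

\bibitem{Isobe13} T. Isobe, \emph{A perturbation method for spinorial Yamabe type equations on $S^m$ and its application}, Math. Ann. 355 (2013), 1255--1299.

\bibitem{Lott} J. Lott, \emph{Eigenvalue bounds for the Dirac operator}, Pacific J. Math. 125 (1986), 117--126.

\bibitem{Talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{WZstab} G. Wang and M. Zhang, \emph{Stability of spinorial Sobolev inequalities on $\sph^n$}, arXiv:2508.09047.

\bibitem{WZzero} G. Wang and M. Zhang, \emph{Conformal invariants for the zero mode equation}, arXiv:2512.17854.

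\bibitem{Xu} T. Xu, \emph{Energy gaps for critical Dirac equations on spheres}, arXiv:2611.16355.

\end{thebibliography}

\end{document}
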